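\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frh}{{\mathfrak h}}
\newcommand{\frl}{{\mathfrak l}}
\newcommand{\frm}{{\mathfrak m}}
\newcommand{\frn}{{\mathfrak n}}
\newcommand{\frp}{{\mathfrak p}}
\newcommand{\frs}{{\mathfrak s}}
\newcommand{\frt}{{\mathfrak t}}
\newcommand{\fre}{{\mathfrak e}}
\newcommand{\frgtetra}{{\mathfrak g}_{\boxtimes}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calQ}{{\mathcal Q}}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
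\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\newenvironment{romanenumerate}
 {\begin{enumerate}\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}}
 {\end{enumerate}}
\newenvironment{alphaenumerate}
 {\begin{enumerate}\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}}
 {\end{enumerate}}

\begin{document}

\title[Finite groups of automorphisms of simple Lie algebras]
{Finite groups of automorphisms of finitely generated simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A finitely generated simple Lie algebra of characteristic $0$ is shown
to be finite dimensional whenever the subalgebra fixed by some finite
group of automorphisms is finite dimensional, solvable, or linear. No
restriction is placed on the group. It follows that if a finite group
acts on a finitely generated Lie algebra of characteristic $0$ without
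nonzero fixed points, as Klein's $4$ group does on the Tetrahedron and
Onsager algebras, then all the maximal ideals have finite codimension.
\end{abstract}

\maketitle

\section*{Introduction}

The Tetrahedron algebra $\frgtetra$ of Hartwig and Terwilliger
\cite{HT} is a finitely generated, infinite dimensional Lie algebra
with an action of the symmetric group $S_4$. Any Lie algebra with such
an action splits under Klein's $4$ group as
\begin{equation}\label{eq:Klein}
\frg=\frt\oplus\frg_0\oplus\frg_1\oplus\frg_2,
\end{equation}
where $\frt$ is the fixed subalgebra (see \cite{EO}). Elduque
\cite{Eld} proved that $\frt=0$ for $\frgtetra$. He also found the
ideals of $\frgtetra$ and of the Onsager algebra, on which Klein's $4$
group acts without nonzero fixed points too. In both cases, every
maximal ideal has finite codimension.

This leads to a general problem. Let a finite group $G$ act on a Lie
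algebra $\frg$, with fixed subalgebra $\frg^G$. Can $\frg^G$ be small
if $\frg$ is simple and infinite dimensional?

For cyclic $G$ and $\frg^G=0$, the algebra $\frg$ is solvable by
Kreknin's theorem \cite{Kre}, and nilpotent if $G$ has prime order, by
Higman's theorem \cite{Hig}. For cyclic $G$ and $\frg^G$ finite
dimensional, Makarenko and Khukhro \cite{MK} proved that $\frg$ has a
solvable ideal of finite codimension. These conclusions fail for
Klein's $4$ group, as $\frgtetra$ shows, and the nilpotency results for
noncyclic groups need further hypotheses (see, for instance,
\cite{MKF,RS}). For arbitrary $G$ there is the theorem of Bahturin and
Zaicev \cite{BZ} and Linchenko \cite{Lin}: in characteristic $0$, if
$\frg^G$ satisfies a polynomial identity, so does $\frg$. The
associative version of this theorem, due to Kharchenko (see
\cite{Mon}), settles the associative problem, because a simple ring
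with an identity is finite dimensional over its center. But simple Lie
algebras with an identity may be infinite dimensional over their
centroid, as the algebras of vector fields show (see \cite{Raz}).

\smallskip

Here the problem is solved for all finite groups and all finitely
generated algebras of characteristic $0$. Call a Lie algebra
\emph{linear} if it embeds in a finite dimensional Lie algebra over
some extension of the ground field, and \emph{solvable-by-linear} if it
has a solvable ideal with linear quotient. The main result (Theorem
\ref{th:main}) asserts that
\begin{quote}
\emph{a finitely generated simple Lie algebra $\frg$ of characteristic
$0$ is finite dimensional as soon as $\frg^G$ is solvable-by-linear for
some finite group $G$ of automorphisms.}
\end{quote}
Moreover, the dimension of $\frg$ over its centroid is then bounded in
terms of $|G|$ and $\dim\frg^G$.

A key to the proof will be a criterion which involves no group (Theorem
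\ref{th:criterion}): a finitely generated simple Lie algebra with a
polynomial identity is finite dimensional if, for some $x\ne0$, a power
$(\ad x)^n$ is a linear combination of products of fewer than $n$ inner
derivations. This may be compared with Zelmanov's theorem \cite{Zel84}
that a Lie algebra of characteristic $0$ with an identity is locally
finite if \emph{all} its inner derivations are algebraic.

\smallskip

Throughout, the ground field $k$ has characteristic $0$, polynomial
identities are nontrivial, and simple Lie algebras are not abelian.

In the next section, a small fixed subalgebra will be shown to produce
the relations required by the criterion. Section 2 will recall a scale
for the growth of the identities of a representation. In Section 3 it
will be proved that, in the presence of those relations, the growth
drops one step on this scale when the variables are restricted to cones
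of finite codimension. Section 4 will turn this into a descent which
proves the criterion, with the help of Zelmanov's theorem on Engel Lie
algebras \cite{Zel88}. The main result will be obtained in Section 5.
Finally, Section 6 will deal with maximal ideals, gradings, and the
decomposition \eqref{eq:Klein}.

\bigskip

\section{Integral elements and finite groups of automorphisms}

By a \emph{representation} of a Lie algebra $\frl$ we will mean a Lie
homomorphism $\rho:\frl\rightarrow\calA$ into a unital associative
algebra generated by $\rho(\frl)$. It is \emph{irreducible} if $\calA$
is given as an irreducible subalgebra of some $\End_k(V)$.

Let $\calA_j$ be the span of the products of at most $j$ elements of
$\rho(\frl)$, with $\calA_0=k1$ and $\calA_{-1}=0$. The algebra
$\gr\calA=\bigoplus_j\calA_j/\calA_{j-1}$ is commutative, and it is
generated by the classes $\bar x\in\calA_1/\calA_0$ of the elements
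$\rho(x)$. The commutator with $\rho(y)$ induces a derivation of
$\gr\calA$, which takes $\bar x$ to $\overline{[y,x]}$.

An element $x\in\frl$ will be called \emph{$\rho$-integral} if
$\rho(x)^n\in\calA_{n-1}$ for some $n\geq1$, that is, if $\bar x$ is
nilpotent. For the adjoint representation of $\frl$ we will just say
that $x$ is an \emph{integral element of $\frl$}. This is the case, for
instance, if $\ad x$ is algebraic.

Let $\delta$ be a derivation of a commutative $k$-algebra $R$. Since
$\delta^n(a^n)\equiv n!\,\delta(a)^n$ modulo $aR$,
\begin{equation}\label{eq:nil}
a^n=0\quad\text{implies}\quad\delta(a)^{n^2}=0.
\end{equation}
Hence $\delta$ preserves the nilradical. It also preserves any minimal
prime $\frp$. Indeed, for $a\in\frp$ there is $b\notin\frp$ with $ab$
nilpotent, so $\delta(a)b+a\delta(b)\in\frp$, and $\delta(a)\in\frp$.

\begin{lemma}\label{le:length}
Let $\rho:\frl\rightarrow\calA$ be a representation. Then:
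\begin{romanenumerate}
\item The $\rho$-integral elements form an ideal of $\frl$.
\item If $\frl$ is finitely generated and all its elements are
$\rho$-integral, then $\calA=\calA_m$ for some $m$.
\end{romanenumerate}
\end{lemma}
\begin{proof}
Item (i) follows from \eqref{eq:nil}. For (ii), take generators
$x_1,\ldots,x_p$ of $\frl$ and $n$ with $\bar x_i^n=0$ for all $i$. As
$\frl=\sum_ikx_i+\sum_i[\frl,x_i]$, any $\bar x$ is a sum of $2p$
elements whose $n^2$-th powers vanish, by \eqref{eq:nil}. Thus
$\bar x^{m+1}=0$ for all $x\in\frl$, with $m=2pn^2$. Linearization
gives $\calA_{m+1}=\calA_m$, and hence $\calA=\calA_m$.
\end{proof}

The following well-known consequence of density (compare \cite{Mar})
will be used twice.

\begin{lemma}\label{le:dense}
Let $\calA$ be a dense subalgebra of $\End_k(V)$, let
$c_1,\ldots,c_p\in\calA$ be linearly independent, and let $r\geq1$.
Then the $p^r$ maps
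\[
\calA^{r-1}\longrightarrow\calA,\qquad
(u_1,\ldots,u_{r-1})\mapsto c_{i_1}u_1c_{i_2}\cdots u_{r-1}c_{i_r},
\]
are linearly independent.
\end{lemma}
\begin{proof}
By induction on $r$, it suffices to show that if $\sum_ic_iud_i=0$ for
all $u\in\calA$, then every $d_i$ is $0$. Given $v,v'\in V$ and
$\lambda\in V^*$, there is $u\in\calA$ with $ud_iv=\lambda(d_iv)v'$ for
all $i$. Hence $\sum_i\lambda(d_iv)c_iv'=0$. Since $v'$ is arbitrary,
$\lambda(d_iv)=0$, and this holds for all $v$ and $\lambda$.
\end{proof}

\begin{lemma}\label{le:linear}
A nonzero solvable-by-linear Lie algebra $\frh$ satisfies a polynomial
identity and has a nonzero integral element.
\end{lemma}
\begin{proof}
A linear Lie algebra satisfies a standard identity. Substituting copies
of it, in disjoint variables, in a solvability identity gives an
identity of $\frh$.

If $\frh$ has a nonzero solvable ideal, it has a nonzero abelian one,
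whose elements satisfy $(\ad a)^2=0$. Otherwise $\frh$ is contained in,
and spans, a finite dimensional Lie algebra $\frs$ over an
algebraically closed field $K$. As $\frh$ meets the radical trivially,
we may assume that $\frs=\frs_1\oplus\cdots\oplus\frs_l$, with $\frs_j$
simple and $t=\dim_K\frs_1\geq\dim_K\frs_j$ for all $j$. From here on
we follow Razmyslov's method of alternating polynomials \cite{Raz}.

Let $\calM$ be the unital $k$-subalgebra of $\End_K(\frs)$ generated by
$\ad\frh$. Its restriction to $\frs_1$ spans $\End_K(\frs_1)$ over $K$.
Take $x_1,\ldots,x_t\in\frh$ projecting onto a basis of $\frs_1$, put
$c_i=\ad x_i$, and choose $c_{t+1},\ldots,c_{t^2}\in\calM$ so that the
$c_i$'s restrict to a basis of $\End_K(\frs_1)$. By Lemma
\ref{le:dense} and multilinearity, there are $u_i\in\calM$ and
$y\in\frh$ with
\[
a=\sum_{\sigma\in S_{t^2}}\sgn(\sigma)\,
c_{\sigma(1)}u_1c_{\sigma(2)}\cdots u_{t^2-1}c_{\sigma(t^2)}(y)\ne0.
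\]
Regard this sum as a function $F(x_1,\ldots,x_t)$, the other data being
fixed. It is $K$-multilinear and alternating, it takes $\frh^t$ into
$\frh$, and its component in $\frs_j$ only depends on the components of
the arguments in $\frs_j$. For an indeterminate $\lambda$, write
\[
F\bigl((\lambda-\ad a)x_1,\ldots,(\lambda-\ad a)x_t\bigr)
=\sum_{i=0}^t\lambda^{t-i}a_i,\qquad a_i\in\frh,\quad a_0=a.
\]
The component of this expression in $\frs_j$ is $0$ if
$\dim_K\frs_j<t$. Otherwise it is $\det(\lambda-\ad a\vert_{\frs_j})$
times the component of $a$. The Cayley-Hamilton theorem now gives
$\sum_{i=0}^t(\ad a_i)(\ad a)^{t-i}=0$. The first summand is
$(\ad a)^{t+1}$ and the others have at most $t$ factors, so $a$ is
integral.
\end{proof}

The next result passes from the fixed subalgebra to the whole algebra.
Its proof is a filtered version of the shortening of relations among
automorphisms which is familiar from the Galois theory of rings (see
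\cite{Mon}).

\begin{proposition}\label{pr:group}
Let $\frg$ be a simple Lie algebra over an algebraically closed field,
and let $G$ be a finite group of automorphisms of $\frg$. Assume that
the Lie algebra $\frg^G$ either is $0$ or has a nonzero integral
element. Then all the elements of $\frg$ are integral.
\end{proposition}
\begin{proof}
Let $\ad:\frg\rightarrow\calA\subseteq\End_k(\frg)$ be the adjoint
representation. Conjugation by the elements of $G$ preserves each
$\calA_j$. If the assertion fails, some minimal prime $\frp$ of
$\gr\calA$ does not contain all the $\bar x$'s. Since
$\{x\in\frg:\bar x\in\frp\}$ is an ideal, the map $x\mapsto\bar x$
embeds $\frg$ in the domain $\gr\calA/\frp$.

Consider the relations
\begin{equation}\label{eq:relation}
\sum_{g\in S}u_gg=0\quad\text{in }\End_k(\frg),
\end{equation}
where $\emptyset\ne S\subseteq G$ and, for some $d$, all the $u_g$'s
lie in $\calA_d$ and have classes $\bar u_g\in\calA_d/\calA_{d-1}$
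outside $\frp$. There is such a relation with $S=G$, because the image
of $\sum_{g\in G}g$ is $\frg^G$. If $\frg^G=0$, take $u_g=1$. Otherwise
there are $0\ne a\in\frg^G$ and $u\in(\ad a)^d+\calA_{d-1}$ with
$u(\frg^G)=0$, and we take $u_g=u$.

Choose a relation \eqref{eq:relation} with $|S|$ minimal. Certainly
$|S|\geq2$. Fix $h\in S$, and let $x\in\frg$. Multiply
\eqref{eq:relation} on the right by $(\ad x)h^{-1}u_hh$, and subtract
the same relation multiplied on the left by $u_h\ad(hx)$. This gives
$\sum_{g\in S}u_g'g=0$, where
\[
u_g'=u_g\ad(gx)\,w_g-u_h\ad(hx)\,u_g,\qquad
w_g=(gh^{-1})u_h(gh^{-1})^{-1}\in\calA_d.
\]
Here $u_h'=0$, while the class of $u_g'$ in $\calA_{2d+1}/\calA_{2d}$
is
\begin{equation}\label{eq:class}
\bar u_g\bigl(\overline{gx}\,\bar w_g-\overline{hx}\,\bar u_h\bigr).
\end{equation}

Suppose that \eqref{eq:class} lies in $\frp$ for all $x$, and put
$\gamma=hg^{-1}$. In the field of fractions of $\gr\calA/\frp$ we get
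$\overline{\gamma x}=\lambda\bar x$ for all $x$, with
$\lambda=\bar w_g/\bar u_h$. Since $\gamma$ has finite order, it has an
eigenvector, so $\lambda\in k$. Then $\gamma$ is a scalar automorphism
of a nonabelian Lie algebra, whence $\gamma=1$.

Therefore, for each $g\ne h$ in $S$, the elements $x$ for which
\eqref{eq:class} lies in $\frp$ form a proper subspace. Any $x$ outside
these finitely many subspaces gives a relation \eqref{eq:relation}
indexed by $S\setminus\{h\}$, a contradiction.
\end{proof}

\bigskip

\section{The growth of the identities of a representation}

Let $\rho:\frl\rightarrow\calA$ be a representation and let $\frn$ be a
subalgebra of $\frl$. Denote by $W_n(\frn,\rho)$ the span of the
multilinear maps
\[
\frn^n\longrightarrow\calA,\qquad
(y_1,\ldots,y_n)\mapsto\rho(y_{\sigma(1)})\cdots\rho(y_{\sigma(n)})
\qquad(\sigma\in S_n),
\]
and by $b_n(\frn,\rho)$ its dimension. (Here and below, $\frn^n$ is a
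cartesian power.) Put $\ell_0(n)=n$ and $\ell_{q+1}(n)=\log\ell_q(n)$.
The pair $(\frn,\rho)$ will be said to have \emph{level} $q\geq0$ if
there is a constant $C$ such that
\begin{equation}\label{eq:level}
\frac{b_n(\frn,\rho)}{n!}\leq\Bigl(\frac{C}{\ell_q(n)}\Bigr)^n
\quad\text{for all large $n$.}
\end{equation}

This scale, and the next estimate, are essentially due to Petrogradsky
\cite{Pet}. A proof is included, as it is short.

\begin{proposition}\label{pr:level}
If $b_d(\frn,\rho)<d!$ for some $d\geq1$, then $(\frn,\rho)$ has level
$d-1$. In particular, if a Lie algebra $\frg$ satisfies a polynomial
identity, then $(\frg,\ad)$ has level $q$ for some $q$.
\end{proposition}
\begin{proof}
Let us omit $\rho$. After renumbering the variables, there is an
identity
\begin{equation}\label{eq:weak}
y_1\cdots y_d=\sum_{1\ne\sigma\in S_d}\alpha_\sigma\,
y_{\sigma(1)}\cdots y_{\sigma(d)}\qquad(y_i\in\frn).
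\end{equation}
Order lexicographically the multilinear words in the letters
$y_1<\cdots<y_n$. Call a word \emph{reducible} if it has a factor
$w_1\cdots w_d$, where each $w_i$ begins with its largest letter and
these first letters decrease with $i$. The left normed commutator
$[w_i]$ of the letters of $w_i$ equals $w_i$ plus a combination of
words with a smaller first letter. Substituting $[w_1],\ldots,[w_d]$ in
\eqref{eq:weak}, we see that in $W_n(\frn,\rho)$ a reducible word is a
combination of smaller words. Hence $b_n(\frn,\rho)$ is at most the
number of words which are not reducible.

Cut a nonempty word before each letter which is larger than all the
preceding ones. This gives blocks $a_1v_1,\ldots,a_pv_p$, where $a_j$
is the largest letter of its block and $a_1<\cdots<a_p$. Define the
\emph{height} of the word as $1$ plus the largest height of the
$v_j$'s, the empty word having height $0$. By induction on $d$, a word
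of height at least $d$ is reducible: if $v_j=v'w_2\cdots w_dv''$, take
$w_1=a_jv'$.

A word is determined by the set of its blocks. Thus the exponential
generating functions $F_h(z)$ of the words of height at most $h$
satisfy
\[
F_0=1,\qquad F_{h+1}(z)=\exp\int_0^zF_h(t)\,dt.
\]
In particular $F_1(z)=e^z$. For $h\geq1$ and $z\geq0$ we have
$F_h'=F_{h-1}F_h\geq F_h$, and so $F_{h+1}(z)\leq\exp F_h(z)$. With
$z=\ell_{d-1}(n)$ and $n$ large, it follows that
\[
\frac{b_n(\frn,\rho)}{n!}\leq\frac{F_d(z)}{z^n}
\leq\Bigl(\frac{e}{\ell_{d-1}(n)}\Bigr)^n.
\]

For the last assertion, note that $\frg$ satisfies a multilinear
identity, which can be written as
$\sum_\sigma\alpha_\sigma\ad y_{\sigma(1)}\cdots\ad y_{\sigma(d)}(y_0)=0$.
\end{proof}

\bigskip

\section{Negligible maps}

In this section and the next, $k$ will be algebraically closed and
uncountable. Then the Jacobson radical of any finitely generated
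associative $k$-algebra is nil, and the endomorphisms of its
irreducible modules are scalars \cite{Ami}. In particular, if
$\rho:\frl\rightarrow\calA\subseteq\End_k(V)$ is irreducible and $\frl$
is finitely generated, then $\calA$ is dense in $\End_k(V)$.

Let $E$ and $E'$ be vector spaces of any dimension. A map
$E\rightarrow E'$ is \emph{homogeneous of degree $s$} if it is the
restriction to the diagonal of an $s$-linear map, and it is
\emph{polynomial} if it is a finite sum of homogeneous maps. A
\emph{large cone} in $E$ is the set of common zeros of finitely many
homogeneous maps $E\rightarrow k$ of positive degree. A polynomial map
will be called \emph{negligible} if it vanishes on some large cone.
(This notion is suggested by that of a form of finite strength
\cite{AH}.)

Denote by $\calP(E,E')$ the space of polynomial maps, and by
$\calQ(E,E')$ its quotient by the subspace of negligible maps. If $E'$
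is an algebra, so are these two spaces, with the pointwise product. A
nonzero constant map is not negligible, since every cone contains $0$.

\begin{lemma}\label{le:negligible}
\null\quad\null
\begin{romanenumerate}
\item The span of a large cone has finite codimension.
\item If $F$ is negligible and $P$ is polynomial with $P(0)=0$, then
$F\circ P$ is negligible.
\item If $F_1,\ldots,F_p:E\rightarrow E'$ are homogeneous of the same
degree $s$ and linearly independent in $\calQ(E,E')$, then
$F_1(y),\ldots,F_p(y)$ are linearly independent for some $y\in E$.
\end{romanenumerate}
\end{lemma}
\begin{proof}
A cone defined by $r$ equations has a nonzero point in every subspace
of dimension $r+1$, and this gives (i). Note also that the common zeros
of finitely many polynomial functions which vanish at $0$ contain a
large cone, namely the one defined by their homogeneous components.
This gives (ii).

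For (iii), let $r$ be the largest rank of the family
$F_1(y),\ldots,F_p(y)$, and suppose that $r<p$. We may assume that
$\det\bigl(\lambda_j(F_i(y_0))\bigr)_{i,j=1}^r\ne0$ for some $y_0\in E$
and some linear forms $\lambda_j$ on $E'$. Since
$F_1(y),\ldots,F_{r+1}(y)$ are always linearly dependent,
\[
\sum_{i=1}^{r+1}c_i(y)F_i(y)=0\qquad(y\in E),
\]
where the $c_i(y)$ are the signed $r\times r$ minors of the matrix
$\bigl(\lambda_j(F_i(y))\bigr)$, with $i\leq r+1$. In particular
$c_{r+1}(y_0)\ne0$. On some large cone, all the functions
$c_i(y_0+y)-c_i(y_0)$ vanish. For $y$ in this cone,
$\sum_ic_i(y_0)F_i(y_0+ty)=0$ for all $t\in k$. The coefficient of
$t^s$ shows that $\sum_ic_i(y_0)F_i$ is negligible, a contradiction.
\end{proof}

Let $\bar b_s(\frn,\rho)$ be the dimension of the image of
$W_s(\frn,\rho)$ in $\calQ(\frn^s,\calA)$. The basic inequality of the
paper is the following one.

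\begin{proposition}\label{pr:inequality}
Let $\rho:\frl\rightarrow\calA$ be an irreducible representation of a
finitely generated Lie algebra, with $\calA=\calA_m$, and let $\frn$ be
an ideal of $\frl$. Then, for any $r,s\geq1$ and $n=rs$,
\begin{equation}\label{eq:inequality}
\frac{\bar b_s(\frn,\rho)}{s!}\leq
(n+1)^m\Bigl(\frac{b_n(\frn,\rho)}{n!}\Bigr)^{1/r}.
\end{equation}
\end{proposition}
\begin{proof}
Put $p=\bar b_s(\frn,\rho)$, and take
$w_1,\ldots,w_p\in W_s(\frn,\rho)$ linearly independent modulo
negligible maps. For $y\in\frn^n$ and a subset $S$ of $\{1,\ldots,n\}$
with $s$ elements, write $y_S=(y_i)_{i\in S}\in\frn^s$. The maps
$y\mapsto w_a(y_S)$, for all $a$ and $S$, are linearly independent in
$\calQ(\frn^n,\calA)$. This is seen by setting the variables outside a
given $S$ equal to $0$. By Lemma \ref{le:negligible}(iii), their values
at some point are linearly independent. Lemma \ref{le:dense} then shows
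that the maps $\frn^n\times\calA^{r-1}\rightarrow\calA$ given by
\begin{equation}\label{eq:separated}
w_{a_1}(y_{S_1})\,u_1\,w_{a_2}(y_{S_2})\,u_2\cdots
u_{r-1}\,w_{a_r}(y_{S_r})
\end{equation}
are linearly independent. Here $1\leq a_i\leq p$, and
$(S_1,\ldots,S_r)$ runs over the ordered partitions of $\{1,\ldots,n\}$
into subsets with $s$ elements. There are $n!\,(p/s!)^r$ such maps.

Let $\frl^+=\frl\oplus k1$, with $1$ central and $\rho(1)=1$. The
products of exactly $m$ elements of $\rho(\frl^+)$ span $\calA$. Hence
the maps \eqref{eq:separated} remain linearly independent if each $u_i$
is replaced by such a product, in new variables. Omitting $\rho$, they
become combinations of multilinear words in $y_1,\ldots,y_n\in\frn$ and
$z_1,\ldots,z_t\in\frl^+$, where $t=m(r-1)$ and the $z_j$'s occur in
their natural order.

In any of these words, move $z_t,z_{t-1},\ldots,z_1$ in turn to the
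right of all the factors in $\frn$, by means of $zy=[z,y]+yz$. Each
$z_j$ is either absorbed by one of the $n$ factors in $\frn$, or goes
past all of them. The word becomes a sum of terms
\[
y^f_{\sigma(1)}\cdots y^f_{\sigma(n)}\prod_{f(j)=0}z_j,
\qquad\text{with}\qquad
y_i^f=\Bigl(\prod_{f(j)=i}\ad z_j\Bigr)(y_i),
\]
where $\sigma\in S_n$, $f$ is a map
$\{1,\ldots,t\}\rightarrow\{0,\ldots,n\}$, and the products are taken
in increasing order of $j$. Since $\frn$ is an ideal, $y_i^f\in\frn$.
Thus, for a fixed $f$, these terms span a space of dimension at most
$b_n(\frn,\rho)$. Therefore
\[
n!\,(p/s!)^r\leq(n+1)^{m(r-1)}\,b_n(\frn,\rho),
\]
and \eqref{eq:inequality} follows.
\end{proof}

\begin{corollary}\label{co:drop}
Under the same hypotheses, assume that $(\frn,\rho)$ has level $q$.
\begin{romanenumerate}
\item If $q\geq1$, there is a constant $C'$ such that
$\bar b_s(\frn,\rho)/s!\leq\bigl(C'/\ell_{q-1}(s)\bigr)^s$ for all
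large $s$.
\item If $q=0$, then $\bar b_{m+1}(\frn,\rho)=0$.
\end{romanenumerate}
\end{corollary}
\begin{proof}
By \eqref{eq:level} and \eqref{eq:inequality},
$\bar b_s(\frn,\rho)/s!\leq(n+1)^m\bigl(C/\ell_q(n)\bigr)^s$ for any
large multiple $n$ of $s$. For (i), take $n=s3^s$, so that $n+1\leq6^s$
and $\ell_q(n)\geq\ell_{q-1}(s)$. For (ii), take $s=m+1$ and let $n$
tend to infinity.
\end{proof}

\bigskip

\section{A criterion for finite dimensionality}

Recall that $k$ is algebraically closed and uncountable here. This
section is devoted to the next result, which will be extended to any
field of characteristic $0$ in Theorem \ref{th:main}.

\begin{theorem}\label{th:criterion}
Let $\frg$ be a finitely generated simple Lie algebra which satisfies a
polynomial identity and has a nonzero integral element. Then $\frg$ is
finite dimensional.
\end{theorem}

Until the end of the section, $\frg$ will be an infinite dimensional
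algebra satisfying these hypotheses. A triple $(\frl,\frn,\rho)$ will
be called \emph{admissible} if:
\begin{alphaenumerate}
\item $\frl$ is a finitely generated Lie algebra which contains $\frg$
as a subalgebra and is generated by $\frg$ as an ideal,
\item $\frn$ is an ideal of $\frl$ with $[\frl,\frn]=\frn$,
\item $\rho:\frl\rightarrow\calA$ is an irreducible representation,
$\rho(\frn)\ne0$, and the elements of $\frg$ are $\rho$-integral.
\end{alphaenumerate}

Condition (a) implies that $\frl$ is perfect. It also implies that
$\frl$ acts trivially on any finite dimensional module, because so does
$\frg$. By Lemma \ref{le:length}, all the elements of $\frl$ are
$\rho$-integral and $\calA=\calA_m$ for some $m$. Hence Corollary
\ref{co:drop} applies to admissible triples.

We will use the following theorem of Zelmanov \cite{Zel88}: for any $e$
there is a number $c$ such that, in any Lie algebra of characteristic
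$0$ which satisfies $(\ad x)^e=0$ identically, all the brackets of
length $c+1$ vanish.

\begin{lemma}\label{le:notnil}
Let $(\frl,\frn,\rho)$ be admissible and let $n\geq1$. Then the map
$\frn\rightarrow\calA$, $y\mapsto\rho(y)^n$, is not negligible.
\end{lemma}
\begin{proof}
Suppose that $\rho(y)^n=0$ for all $y$ in a large cone
$Z\subseteq\frn$. Let $\calB$ be the unital subalgebra of $\calA$
generated by $\rho(\frn)$. It will be shown in three steps that $\calB$
is finite dimensional. Then $\frl$ acts trivially on $\rho(\frn)$, so
$\rho(\frn)=\rho([\frl,\frn])=0$, a contradiction.

\smallskip

\emph{First, there is $0\ne b\in\calB$ such that
$\frn_b=\{y\in\frn:b\rho(y)=0\}$ has finite codimension in $\frn$.}
Let $c$ be the number given by Zelmanov's theorem for $e=3n$, and put
$\calQ=\calQ(\frn^c,\calA)$. The classes of the maps $\rho\circ P$,
with $P\in\calP(\frn^c,\frn)$ and $P(0)=0$, form a Lie subalgebra
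$\fre$ of $\calQ$. By Lemma \ref{le:negligible}(ii), any $x\in\fre$
satisfies $x^n=0$, and hence $(\ad x)^{2n-1}=0$. Consider the
semidirect product of $\fre$ with $\calQ$, where $\calQ$ is an abelian
ideal on which $\fre$ acts by left multiplication. It satisfies
$(\ad x)^{3n}=0$ identically. Applying the $c$ coordinate projections
in succession to $1\in\calQ$, we conclude that
$\rho(y_1)\cdots\rho(y_c)$ is a negligible map on $\frn^c$.

Now let $c\geq1$ be the least integer with this last property, and let
$f_1,\ldots,f_p$ define a large cone in $\frn^c$ on which the product
vanishes. By minimality, there is $y'=(y_1,\ldots,y_{c-1})$ with
$f_j(y',0)=0$ for all $j$ and with
$b=\rho(y_1)\cdots\rho(y_{c-1})\ne0$. (If $c=1$, then $b=1$.) The
functions $y\mapsto f_j(y',y)$ vanish at $0$, and hence on a large cone
in $\frn$. This cone lies in $\frn_b$, so Lemma \ref{le:negligible}(i)
applies.

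\smallskip

\emph{Second, $b\calB$ is finite dimensional.} Filter $b\calB$ by the
subspaces $b\calB_j$, where $\calB_j$ is spanned by the products of at
most $j$ elements of $\rho(\frn)$. The associated graded space is a
cyclic module $S(\frn)/J$ for the symmetric algebra of $\frn$, and $J$
is a homogeneous ideal containing $\frn_b$. Thus $S(\frn)/J$ is a
finitely generated algebra. If its dimension is infinite, the
Nullstellensatz provides a homomorphism $\xi:S(\frn)\rightarrow k$ with
$\xi(J)=0$ and $\xi(\frn)\ne0$.

For $y\in Z$ and $x_1,\ldots,x_l\in\frl$, consider the formal series
\[
y(t)=\exp(t_1\ad x_1)\cdots\exp(t_l\ad x_l)(y)
\in\frn[[t_1,\ldots,t_l]].
\]
Its image under $\rho$ is conjugate to $\rho(y)$ in
$\calA[[t_1,\ldots,t_l]]$, so $\rho(y(t))^n=0$. Hence all the
coefficients of $y(t)^n$, computed in $S(\frn)[[t_1,\ldots,t_l]]$, lie
in $J$. This gives $\xi(y(t))^n=0$, so $\xi(y(t))=0$ and, in
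particular, $\xi(\ad x_1\cdots\ad x_l(y))=0$. Therefore $\xi$ vanishes
on the $\frl$-submodule $\frn'$ of $\frn$ generated by $Z$. But
$\frn/\frn'$ is finite dimensional by Lemma \ref{le:negligible}(i), so
it is a trivial module, and $\frn=[\frl,\frn]\subseteq\frn'$. This
contradicts the choice of $\xi$.

\smallskip

\emph{Third, $\calB$ is finite dimensional.} The algebra $\frl$ acts on
$\calB$ by the derivations $\delta=[\rho(x),\,\cdot\,]$. If $T\ne0$ is
a subspace of $\calB$ stable under them, then $\calA T=T\calA$. Since
$\calA$ is primitive, and hence prime,
\begin{equation}\label{eq:ann}
uT=0\quad\text{or}\quad Tu=0\qquad\text{implies}\qquad u=0
\qquad(u\in\calA).
\end{equation}
If $I$ is a right ideal of $\calB$, so is $I+\delta(I)$. Thus the sum
of the finite dimensional right ideals of $\calB$ is stable, and it is
not $0$ by the second step. Let $I_0$ be a minimal right ideal of
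$\calB$ contained in $b\calB$. By \eqref{eq:ann}, $I_0I\ne0$ for some
finite dimensional right ideal $I$. Then $I_0I=I_0$, so $I$ is not
nilpotent, and it contains an idempotent $\epsilon\ne0$. The ideal
$\calB\epsilon\calB$ is stable, as
$\delta(\epsilon)=\delta(\epsilon)\epsilon+\epsilon\delta(\epsilon)$.
By \eqref{eq:ann} again, the right $\calB$-module $\epsilon\calB$ is
faithful. It is contained in $I$, so $\calB$ is finite dimensional.
\end{proof}

\begin{lemma}\label{le:descent}
For any admissible triple $(\frl,\frn,\rho)$, there is an admissible
triple $(\tilde\frl,\tilde\frn,\tilde\rho)$ such that
$b_s(\tilde\frn,\tilde\rho)\leq\bar b_s(\frn,\rho)$ for all $s\geq1$.
\end{lemma}
\begin{proof}
We will work inside the Lie algebra $\calP(\frn,\frl)$, which contains
$\frl$ as the subalgebra of constant maps, and $\End_k(\frn)$ as an
$\frl$-submodule.

Let $x_1,\ldots,x_p$ generate $\frl$, let $U$ be its universal
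enveloping algebra, and let $U_+$ be the augmentation ideal. Then
$U_+=\sum_ix_iU=\sum_iUx_i$, and $U_+^2=U_+$ because $\frl$ is perfect.
Since $\frn=U_+\frn=\sum_i[x_i,\frn]$, there are linear maps
$T_i\in\End_k(\frn)$ such that
\[
y=\sum_{i=1}^p[x_i,T_i(y)]\qquad(y\in\frn).
\]
Put $Y=\sum_iU_+T_i\subseteq\End_k(\frn)$. This is a finitely generated
$\frl$-module, $[\frl,Y]=Y$, and $Y$ contains the identity map $\iota$
of $\frn$.

Let $\tilde\frn$ be the subalgebra of $\calP(\frn,\frl)$ generated by
$Y$, and let $\tilde\frl=\frl\oplus\tilde\frn$. Then $\tilde\frl$ is a
finitely generated subalgebra and $\tilde\frn$ is an ideal of it. The
ideal of $\tilde\frl$ generated by $\frg$ contains $\frl$, and hence
also $Y=[\frl,Y]$. The ideal $[\tilde\frl,\tilde\frn]$ contains $Y$
too. Thus conditions (a) and (b) hold. Note that the elements of
$\tilde\frn$ are polynomial maps $\frn\rightarrow\frn$ which vanish at
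$0$.

Composition with $\rho$ gives a representation
$\rho':\tilde\frl\rightarrow\calA'$, where $\calA'$ is a finitely
generated subalgebra of $\calQ(\frn,\calA)$. Since
$\calA_j\subseteq\calA'_j$ for all $j$, the elements of $\frg$ are
$\rho'$-integral. By Lemma \ref{le:notnil}, $\rho'(\iota)$ is not
nilpotent, so it is not in the Jacobson radical of $\calA'$. Hence it
acts nontrivially on some irreducible $\calA'$-module. The resulting
representation $\tilde\rho$ of $\tilde\frl$ satisfies (c).

Finally, suppose that
$\sum_\sigma\alpha_\sigma\rho(y_{\sigma(1)})\cdots\rho(y_{\sigma(s)})$
is negligible on $\frn^s$. By Lemma \ref{le:negligible}(ii),
\[
\sum_\sigma\alpha_\sigma\rho'(P_{\sigma(1)})\cdots\rho'(P_{\sigma(s)})=0
\]
for all $P_1,\ldots,P_s\in\tilde\frn$. The same then holds for
$\tilde\rho$, and the inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:criterion}]
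By simplicity and Lemma \ref{le:length}(i), the triple
$(\frg,\frg,\ad)$ is admissible. By Proposition \ref{pr:level},
$(\frg,\ad)$ has some level. Let $q$ be the least integer for which
there is an admissible triple $(\frl,\frn,\rho)$ with $(\frn,\rho)$ of
level $q$.

If $q\geq1$, then Corollary \ref{co:drop}(i) and Lemma \ref{le:descent}
give an admissible triple of level $q-1$, which is impossible. If
$q=0$, then Corollary \ref{co:drop}(ii) shows that
$\rho(y_1)\cdots\rho(y_{m+1})$ is negligible for some $m$. So is its
restriction $\rho(y)^{m+1}$ to the diagonal, and this contradicts Lemma
\ref{le:notnil}.
\end{proof}

\bigskip

\section{The fixed subalgebra of a finite group of automorphisms}

From now on, $k$ is again any field of characteristic $0$. Recall from
\cite{Lin} (or \cite{BZ} for solvable groups) that if $G$ is a finite
group of automorphisms of a Lie algebra $\frg$ over $k$, and $\frg^G$
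satisfies a polynomial identity, then so does $\frg$.

\begin{theorem}\label{th:main}
Let $\frg$ be a finitely generated simple Lie algebra over a field of
characteristic $0$, and let $G$ be a finite group of automorphisms of
$\frg$. The following conditions are equivalent:
\begin{romanenumerate}
\item $\frg$ is finite dimensional.
\item $\frg^G$ is finite dimensional.
\item $\frg^G$ is solvable-by-linear.
\item The Lie algebra $\frg^G$ satisfies a polynomial identity, and
either it is $0$ or it has a nonzero integral element.
\end{romanenumerate}
In this case, the dimension of $\frg$ over its centroid is at most
\begin{equation}\label{eq:bound}
\max\bigl\{248,\ 2|G|\dim_k\frg^G+3|G|^2\bigr\}.
\end{equation}
\end{theorem}
\begin{proof}
The implications (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) are clear,
and (iii) $\Rightarrow$ (iv) is Lemma \ref{le:linear}. Assume (iv).

The centroid $\Gamma$ of $\frg$ is a field, and $\frg$ is central
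simple over $\Gamma$ (see \cite[Chapter X]{Jac}). The group $G$ acts on
$\Gamma$ by conjugation. Let $H$ be the kernel of this action. Then
$G/H$ acts faithfully on $\Gamma$ and semilinearly on $\frg^H$, so
$\frg^H=\Gamma\frg^G$ by Galois descent.

Take an uncountable algebraically closed field $K\supseteq\Gamma$, and
put $\frs=K\otimes_\Gamma\frg$. This is a finitely generated simple Lie
algebra over $K$, $H$ is a group of $K$-linear automorphisms of $\frs$,
and $\frs^H$ is spanned over $K$ by $\frg^G$. Hence $\frs^H$ is $0$ or
has a nonzero integral element. By Proposition \ref{pr:group}, all the
elements of $\frs$ are integral. Besides, $\frg$ satisfies a
multilinear identity by \cite{Lin}, and therefore so does $\frs$.
Theorem \ref{th:criterion} shows that $D=\dim_K\frs=\dim_\Gamma\frg$ is
finite.

Fix a $\Gamma$-basis of $\frg$ and a finite set of generators of $\frg$
over $k$. Let $R$ be the $k$-subalgebra of $\Gamma$ generated by the
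structure constants and the coordinates of the generators. Every
element of $\frg$ has its coordinates in $R$, so $R=\Gamma$. By the
Nullstellensatz, $\Gamma$ is a finite extension of $k$, and (i)
follows.

For the bound, assume that $D>248$. Then $\frs$ is $\mathfrak{sl}_n$,
$\mathfrak{so}_n$ or $\mathfrak{sp}_n$, where $n>8$ is the size of the
matrices, and $n^2\leq3D$. Regard the algebraic numbers in $K$ as
complex numbers. An automorphism of finite order of $\mathfrak{sl}_n$
is either the conjugation by a matrix $P$ of finite order, or a map
$X\mapsto-PX^tP^{-1}$, where $Q=P(P^t)^{-1}$ has finite order. Its
trace is $|\tr P|^2-1$ or $1-\tr Q$, respectively. In the other two
cases, it is the conjugation by an isometry $P$ of finite order, and
its trace is $\frac12\bigl((\tr P)^2\mp\tr P^2\bigr)$, with $\tr P$
real. Thus the real part of the trace is always at least $-n$, and
\[
|G|\dim_k\frg^G\geq|H|\dim_K\frs^H=\sum_{h\in H}\tr h
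\geq D-|G|\sqrt{3D}\geq\frac{D-3|G|^2}{2}.
\]
This gives \eqref{eq:bound}.
\end{proof}

\begin{remark}
Both parts of (iv) are needed, even for $G=1$. The Lie algebra of
derivations of $k[t]$ is simple, finitely generated, and satisfies an
identity. A Kac-Moody algebra with a nonsingular indecomposable Cartan
matrix of indefinite type is simple, finitely generated, and has a
single automorphism of infinite order whose fixed subalgebra is the
Cartan subalgebra, so the finiteness of $G$ is needed too. For the
other part of (iv), one may take $\mathfrak{sl}_3$ over the first Weyl
algebra, modulo its center. This is simple and finitely generated, and
it has nonzero elements with $(\ad x)^3=0$.
\end{remark}

\begin{remark}
If $\frg$ is only assumed to be finitely generated over its centroid,
the same proof shows that (iv) implies that $\frg$ is finite
dimensional over its centroid. Whether this remains true with no
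assumption of finite generation is not decided here. Proposition
\ref{pr:group} does not use this assumption, but Lemmas
\ref{le:length}(ii) and \ref{le:descent} do.
\end{remark}

\bigskip

\section{Maximal ideals and the action of Klein's $4$ group}

Theorem \ref{th:main} yields a Nullstellensatz for Lie algebras which
need not be simple.

\begin{theorem}\label{th:maximal}
Let $\frl$ be a finitely generated Lie algebra with an action of a
finite group $G$ by automorphisms, and assume that $\frl^G$ has a
solvable ideal of finite codimension. Then every maximal ideal of
$\frl$ has finite codimension. If $\frl^G$ is finite dimensional, the
dimensions of the simple quotients of $\frl$ over their centroids are
bounded in terms of $|G|$ and $\dim_k\frl^G$.
\end{theorem}
\begin{proof}
Let $\frm$ be a maximal ideal. If $\frl/\frm$ is abelian, its dimension
is $1$, so assume that it is simple. Let $H$ be the stabilizer of
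$\frm$ in $G$. Each ideal $g(\frm)$ with $g\notin H$ maps onto
$\frl/\frm$. Since $\frl/\frm$ is perfect, so does their intersection,
which contains their iterated bracket. Hence any element of
$(\frl/\frm)^H$ has a preimage $x$ which lies in $g(\frm)$ for all
$g\notin H$. Then $\frac{1}{|H|}\sum_{g\in G}g(x)$ is a preimage in
$\frl^G$.

Thus $(\frl/\frm)^H$ is a homomorphic image of $\frl^G$, and Theorem
\ref{th:main} applies to $\frl/\frm$.
\end{proof}

\begin{corollary}
Let $\frg$ be a finitely generated simple Lie algebra, graded by a
finite abelian group. If the neutral component has a solvable ideal of
finite codimension, then $\frg$ is finite dimensional.
\end{corollary}
\begin{proof}
Over a finite extension $k'$ of $k$, the neutral component is the fixed
subalgebra of the group of characters. The finitely generated algebra
$k'\otimes_k\frg$ has a maximal ideal, whose codimension is finite by
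Theorem \ref{th:maximal}. By simplicity, $\frg$ embeds in the quotient.
\end{proof}

Let us return to the decomposition \eqref{eq:Klein}. By Theorem
\ref{th:main}, if $\frg$ is simple, finitely generated and infinite
dimensional, then $\frt$ is neither solvable nor linear. At the other
extreme, the description in \cite[Section 4]{Eld} of the quotients of
the Tetrahedron and Onsager algebras by maximal ideals is, in
characteristic $0$, a consequence of finite generation and of the
equality $\frt=0$ alone:

\begin{corollary}
Let Klein's $4$ group act without nonzero fixed points on a finitely
generated Lie algebra $\frl$, and let $\frm$ be a maximal ideal of
codimension greater than $1$. Then the centroid of $\frl/\frm$ is a
finite extension of $k$, over which $\frl/\frm$ is a form of
$\mathfrak{sl}_2$.
\end{corollary}
\begin{proof}
By Theorem \ref{th:maximal}, $\frl/\frm$ is finite dimensional. Let
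$\frs$ be obtained from it by extending the centroid to an
algebraically closed field, and let $r$ be the rank of $\frs$. The
proofs of Theorems \ref{th:maximal} and \ref{th:main} show that a group
consisting of the identity and at most three involutions acts on $\frs$
without nonzero fixed points. The trace of an involution of $\frs$ is
at least $-r$, as follows from the Iwasawa decomposition. Summing the
traces over the group, we get $\dim\frs\leq3r$. Since
$\dim\frs\geq r(r+2)$, this forces $r=1$.
\end{proof}

\begin{thebibliography}{Mon80}

\bibitem[Ami56]{Ami}
S.A.~Amitsur, \emph{Algebras over infinite fields}, Proc. Amer. Math.
Soc. \textbf{7} (1956), 35--48.

\bibitem[AH20]{AH}
T.~Ananyan and M.~Hochster, \emph{Small subalgebras of polynomial rings
and Stillman's conjecture}, J.~Amer. Math. Soc. \textbf{33} (2020),
291--309.

\bibitem[BZ98]{BZ}
Yu.A.~Bahturin and M.V.~Zaicev, \emph{Identities of graded algebras},
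J.~Algebra \textbf{205} (1998), 1--12.

\bibitem[Eld07]{Eld}
A.~Elduque, \emph{The $S_4$-action on the Tetrahedron algebra}, Proc.
Roy. Soc. Edinburgh Sect.~A \textbf{137} (2007), 1227--1248.

\bibitem[EO07]{EO}
A.~Elduque and S.~Okubo, \emph{Lie algebras with $S_4$-action and
structurable algebras}, J.~Algebra \textbf{307} (2007), 864--890.

\bibitem[HT07]{HT}
B.~Hartwig and P.~Terwilliger, \emph{The Tetrahedron algebra, the
Onsager algebra, and the $\mathfrak{sl}_2$ loop algebra}, J.~Algebra
\textbf{308} (2007), 840--863.

\bibitem[Hig57]{Hig}
G.~Higman, \emph{Groups and rings having automorphisms without
non-trivial fixed elements}, J.~London Math. Soc. \textbf{32} (1957),
321--334.

\bibitem[Jac79]{Jac}
N.~Jacobson, Lie algebras, Dover Publications, New York, 1979.

\bibitem[Kre63]{Kre}
V.A.~Kreknin, \emph{Solvability of Lie algebras with a regular
automorphism of finite period}, Dokl. Akad. Nauk SSSR \textbf{150}
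(1963), 467--469.

\bibitem[Lin97]{Lin}
V.~Linchenko, \emph{Identities of Lie algebras with actions of Hopf
algebras}, Comm. Algebra \textbf{25} (1997), 3179--3187.

\bibitem[MK04]{MK}
N.Yu.~Makarenko and E.I.~Khukhro, \emph{Almost solubility of Lie
algebras with almost regular automorphisms}, J.~Algebra \textbf{277}
(2004), 370--407.

\bibitem[MK13]{MKF}
N.Yu.~Makarenko and E.I.~Khukhro, \emph{Lie algebras admitting a
metacyclic Frobenius group of automorphisms}, \texttt{arXiv:1301.3647}.

\bibitem[Mar69]{Mar}
W.S.~Martindale III, \emph{Prime rings satisfying a generalized
polynomial identity}, J.~Algebra \textbf{12} (1969), 576--584.

\bibitem[Mon80]{Mon}
S.~Montgomery, Fixed rings of finite automorphism groups of associative
rings, Lecture Notes in Mathematics, Vol.~818, Springer-Verlag, Berlin,
1980.

\bibitem[Pet97]{Pet}
V.M.~Petrogradsky, \emph{Growth of polynilpotent varieties of Lie
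algebras and rapidly growing entire functions}, Sb. Math. \textbf{188}
(1997), 913--931.

\bibitem[Raz94]{Raz}
Yu.P.~Razmyslov, Identities of algebras and their representations,
Translations of Mathematical Monographs, Vol.~138, Amer. Math. Soc.,
Providence, 1994.

\bibitem[RS11]{RS}
E.~Romano and P.~Shumyatsky, \emph{On the exponent of a finite group
admitting a fixed-point-free four-group of automorphisms},
\texttt{arXiv:1101.5367}.

\bibitem[Zel84]{Zel84}
E.I.~Zelmanov, \emph{Lie algebras with an algebraic adjoint
representation}, Math. USSR-Sb. \textbf{49} (1984), 537--552.

\bibitem[Zel88]{Zel88}
E.I.~Zelmanov, \emph{Engelian Lie algebras}, Siberian Math.~J.
\textbf{29} (1988), 777--781.

\end{thebibliography}

\end{document}
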